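# A short proof of global regularity for the Keller–Segel equation with viscous porous-medium diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global well-posedness theorem of Chen, Gvozdik and Li for the subcritical Keller–Segel equation with diffusion $\Delta(\sigma u+u^m)$. One convex functional replaces Moser iteration. A maximum principle for the time derivative, followed by comparison with the heat equation, replaces the Bernstein estimate. No De Giorgi–Nash or Krylov–Safonov theory is used. The proof covers exactly the subcritical exponents for which the theorem is true.

## 1. Introduction

Let $d\ge2$, $\sigma,T>0$ and $Q=(0,T)\times\mathbb R^d$. Let $\Phi$ be the fundamental solution of $-\Delta$, and put $b[u]=\nabla\Phi*u$, so that $\nabla\cdot b[u]=-u$. We study
$$u_t=\Delta(\sigma u+u^m)-\nabla\cdot(u\,b[u]),\qquad u(0)=u_0,\qquad 0\le u_0\in C_c^\infty(\mathbb R^d).\tag{1}$$
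Write $W^{n,1}_q=L^q(0,T;W^{n,q})\cap W^{1,q}(0,T;L^q)$. Throughout, "all $q$" means all $q\in(1,\infty)$.

**Theorem 1.** *Let $m>2-2/d$. Then (1) has a nonnegative solution $u\in L^\infty(0,T;L^1\cap W^{1,\infty})$ that lies in $W^{2,1}_q$ for all $q$. It is the only nonnegative distributional solution in $L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^1)$. If $m\ge3/2$, then $u\in W^{3,1}_q$ for all $q$.*

The condition $m\ge3/2$ is automatic for $d\ge4$. For $d=2,3$ it cannot be dropped (Proposition 5).

### Previous results

Theorem 1 contains the main theorem of Chen, Gvozdik and Li [5, Theorem 1], whose proof treats $m=2$ and $m\ge3$. That proof uses two nested fixed-point arguments in $H^s$ and a Moser iteration for $u$. Its core is a long Bernstein estimate for $\nabla u$, following [10, 14], with cut-offs adapted to level sets of $u$ and a second Moser iteration.

I know of no later simplification. The standard alternative would combine Moser iteration with the De Giorgi–Nash theorem, as in the quasilinear theory of [12]. This moves the main difficulty into a cited theorem. Bounded weak solutions are treated in [2, 14].

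### What is new

Put $w=\sigma u+u^m$. Let $L$ be its Lipschitz constant and $-K$ a lower bound for $w_t$. The gradient estimate follows from Gronwall's lemma and two inequalities, which have the form
$$K\le C\Big(L+\int_0^tL^2\Big),\qquad L^2\le CK.$$
The first is a maximum principle, and the second uses only the Gaussian kernel. The bound on $u$ takes one differential inequality. A Lipschitz truncation removes the need for a local existence and continuation theory. The extension to all subcritical $m$ and the sharp threshold $3/2$ are also new relative to [5].

Several ideas have precedents.

- One-sided bounds on time derivatives go back to [1, 7]. An Aronson–Bénilan estimate for Keller–Segel with $\sigma=0$ and $m=2-2/d$ is proved in [8].
- The observation that monotonicity in time gives Hölder estimates by comparison with the heat equation is from [4], building on [9].
- The use of a singular integral to keep a solution away from a level is familiar from thin-film equations [3].
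- The uniqueness proof is the usual $\dot H^{-1}$ argument; compare [2].

Sections 2–4 prove Theorem 1. Section 5 treats sharpness and the two companion theorems of [5], and is not needed for that proof.

## 2. Standard tools

Let $\mathcal W=\bigcap_qW^{2,1}_q$. If $w\in\mathcal W$, then $w\in C([0,T];L^q)$ for all $q$. By parabolic Sobolev embedding [12, Ch. II], $w$ and $\nabla w$ are bounded and Hölder continuous on $\overline Q$, and they vanish at spatial infinity uniformly in $t$.

**Linear theory.** As in [5], we use the linear $L^q$ theorem.

> **(L)** Let $a,b,g$ be measurable, with $\sigma\le a\le N$ and $|b|,|g|\le N$. Let $a$ have a modulus of continuity in $x$ that is uniform on $Q$. If $f\in L^q(Q)$ and $w_0\in W^{2,q}$ for all $q$, then
> $$w_t=a\Delta w-b\cdot\nabla w+gw+f,\qquad w(0)=w_0,$$
> has a unique solution in $\mathcal W$, and $\|w\|_{W^{2,1}_q}\le C(\|f\|_q+\|w_0\|_{W^{2,q}})$. Here $C$ depends only on $d,q,T,\sigma,N$ and the modulus.

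This is a special case of [11, Theorem 2.1], after subtracting $w_0$. The method of continuity in $W^{2,1}_q\cap W^{2,1}_r$ shows that the solution does not depend on $q$. The modulus of continuity is a hypothesis of (L); supplying it is the task of Section 3.

Applying (L) to difference quotients gives the following.

> **(D)** Let $w\in\mathcal W$ solve $w_t-a\Delta w=f$, with $a$ as in (L). If $\nabla f\in L^q(Q)$, $\nabla a\in L^{2q}(Q)$ and $w(0)\in W^{3,q}$ for all $q$, then $\nabla w\in\mathcal W$.

**The drift.** Split $\nabla\Phi$ into a compactly supported $L^1$ kernel and a smooth kernel that lies in $L^3$ with all its derivatives. For every constant-coefficient differential operator $P$, including the identity, this gives
$$\|b[Pf]\|_\infty\le C_P\big(\|Pf\|_\infty+\|f\|_{3/2}\big).\tag{2}$$
It also shows that $b[f_j]\to b[f]$ pointwise if $f_j\to f$ locally uniformly and $(f_j)$ is bounded in $L^{3/2}$.

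**Nonnegative functions.** For $0\le f\in W^{2,q}(\mathbb R^d)$ we have the Glaeser and Lions–Villani inequality [13]
$$\big\||\nabla f|^2/f\big\|_q\le C\|D^2f\|_q,\qquad 1<q\le\infty,\tag{3}$$
where $0/0=0$. For $q=\infty$ it follows from Taylor's formula. For $q<\infty$ and $0\le f\in C_c^\infty$, put $h=(\partial_if)^2/(f+\epsilon)$. Integration by parts gives $(q-1)\int h^q=(2q-1)\int h^{q-1}\partial_i^2f$. Hölder's inequality, approximation and Fatou's lemma then give (3).

## 3. A priori estimates

Assume $M=\int u_0>0$. For $0\le\eta\le1$ let
$$A(r)=A_\eta(r)=\sigma r+(r+\eta)^m-\eta^m .$$
This function is convex on $[0,\infty)$, and smooth if $\eta>0$. Consider $u_t=\Delta A(u)-\nabla\cdot(ub)$ with $b=b[u]$ and $u(0)=u_0$. In terms of $w=A(u)$ and $a=A'(u)$, it reads
$$w_t=a(\Delta w+u^2)-b\cdot\nabla w.\tag{4}$$
Since $rA''(r)$ is locally bounded uniformly in $\eta$, (3) bounds $w(0)$ in $W^{2,\infty}$ uniformly in $\eta$.

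In this section $\eta>0$, and $u$ is a *regular solution* on some interval $[0,\tau]\subset[0,T]$. This means that $u\ge0$ and that $w$ and all its spatial derivatives lie in $\mathcal W$ on that interval. Constants $C$ depend only on $d,m,\sigma,T,u_0$.

**Lemma 2.** *We have $\int u(t)=M$ and $u<2k$, where $k$ depends only on $d$, $m$ and upper bounds for $M$ and $\|u_0\|_\infty$.*

*Proof.* Let $\chi_R=\chi(\cdot/R)$ be a standard radially decreasing cut-off. Then
$$\frac d{dt}\int u\chi_R=\int(w\Delta\chi_R+ub\cdot\nabla\chi_R).\tag{5}$$
The right side tends to zero as $R\to\infty$, because $\nabla\chi_R,\Delta\chi_R\to0$ in $L^{2d}$. So mass is conserved.

Let $S$ be the constant in the Gagliardo–Nirenberg inequality $\int|f|^{2+4/d}\le S\|\nabla f\|_2^2\|f\|_2^{4/d}$. Since $m>2-2/d$, we can choose $k\ge\|u_0\|_\infty$ with
$$k^{m-2+2/d}>32dS(2M)^{2/d}.$$
As long as $u<2k$, define
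$$v=\frac{(u-k)_+}{2k-u},\qquad E=\int v^d,\qquad I=\int v^{d+2}.$$
As a function of $u$, $v$ is convex, with $v'=(1+v)^2/k$ for $u>k$. So for $k<u<2k$ the function $\psi(u)=v^d$ satisfies
$$\psi''\ge\big((v^{d/2})'\big)^2,\qquad u^2\psi'\le4dk\,v^{d-1}(1+v)^2\le16dk(1+v^{d+2}).$$
The set $\{u>k\}$ has measure at most $M/k$, and $a\ge k^{m-1}$ on it. Hence
$$E'=-\int a\psi''|\nabla u|^2+\int(u^2\psi'-u\psi)\le-k^{m-1}\|\nabla v^{d/2}\|_2^2+16dk\,(M/k+I).$$
We also have $E\le M/k+I$ and $I\le S\|\nabla v^{d/2}\|_2^2E^{2/d}$. So whenever $E=2M/k$, we have $I\ge M/k$ and
$$E'\le kI\Big(32d-\frac{k^{m-2+2/d}}{S(2M)^{2/d}}\Big)<0.$$
Since $E(0)=0$, it follows that $E<2M/k$ as long as $u<2k$.

Suppose that $u$ first reaches $2k$ at $(t_0,x_0)$. Fatou's lemma gives $v(t_0)\in L^d$. But $u(t_0)$ is Lipschitz, so $v(t_0,x)\ge c/|x-x_0|$ near $x_0$ for some $c>0$. This is a contradiction. ∎

By Lemma 2 and (2),
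$$0\le w\le C,\qquad |b|\le C,\qquad \sigma\le a\le\Lambda,$$
with $\Lambda$ independent of $\eta$ and $\tau$. Put
$$L(t)=1+\sup_{s\le t}\|\nabla w(s)\|_\infty .$$
Then $|\nabla\cdot(ub)|=|b\cdot\nabla u-u^2|\le CL$.

**Lemma 3.** *On $[0,t]\times\mathbb R^d$ we have $w_t\ge-C\big(L(t)+\int_0^tL^2\big)$.*

*Proof.* Since $b_t=b[u_t]=-\nabla w-b[\nabla\cdot(ub)]$, estimate (2) gives $|b_t|\le CL$. Put $z=w_t$. Differentiate (4) in time and use $\Delta w+u^2=(z+b\cdot\nabla w)/a$:
$$z_t-a\Delta z+b\cdot\nabla z=\frac{A''(u)}{a^2}\,z\,(z+b\cdot\nabla w)+2uz-b_t\cdot\nabla w .$$
Consider a point $(s,x)$ with $s\le t$ and $z\le-\|b\|_\infty L(t)$. There the first term on the right is nonnegative, because $A$ is convex. So at such a point
$$z_t-a\Delta z+b\cdot\nabla z>C_1\big(z-L(s)^2\big)\tag{6}$$
for a suitable constant $C_1$.

Let $y$ solve $y'=C_1(y+L^2)$ with $y(0)=1+\|z(0)\|_\infty+\|b\|_\infty L(t)$. Initially $z>-y$, and $z$ vanishes at spatial infinity. At a first contact point $z=-y$ we would have $z_t\le-y'$, $\nabla z=0$ and $\Delta z\ge0$, contradicting (6). Hence $z>-y$ on $[0,t]$. Since $\|z(0)\|_\infty\le C$, we have $y\le C(L(t)+\int_0^tL^2)$ there. ∎

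**Lemma 4.** *If $K\ge L(t)$ and $w_t\ge-K$ on $[0,t]\times\mathbb R^d$, then $L(t)^2\le CK$.*

*Proof.* Write $L=L(t)$, and let $G_\rho$ be the kernel of $e^{\rho\Delta}$. By (4), $|w_t-a\Delta w|\le CK$, so $\Delta w\ge-CK$. Since $\sigma\le a\le\Lambda$, it follows that
$$\sigma\Delta w-CK\le w_t\le\Lambda\Delta w+CK.\tag{7}$$
Thus $w$ is a subsolution of one heat equation and a supersolution of another.

*Step 1: a Hölder bound.* For a unit vector $\omega$ let $\phi=G_\Lambda-G_\sigma(\cdot-\omega)$. The two Gaussians overlap, so $\nu:=\int\phi_+=\int\phi_-<1$. If $f$ has Hölder seminorm $[f]_\alpha$, then
$$\int f\phi=\frac1\nu\iint\big(f(\xi)-f(\zeta)\big)\phi_+(\xi)\phi_-(\zeta)\le\theta_\alpha[f]_\alpha,\qquad \theta_\alpha=\frac1\nu\iint|\xi-\zeta|^\alpha\phi_+(\xi)\phi_-(\zeta).$$
The number $\theta_\alpha$ does not depend on $\omega$, and it tends to $\nu$ as $\alpha\to0$. Fix $\alpha\in(0,1)$ with $\theta_\alpha<1$, and let $H=\sup_{s\le t}[w(s)]_\alpha<\infty$.

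Let $y=x+r\omega$ and $r^2\le s\le t$. Apply the two halves of (7) on $[s-r^2,s]$, the upper one at $x$ and the lower one at $y$:
$$w(s,x)-w(s,y)\le\int w(s-r^2,x+r\xi)\,\phi(\xi)\,d\xi+CKr^2\le\theta_\alpha Hr^\alpha+CKr^2 .$$
If $s<r^2$, apply (7) on $[0,s]$ instead. Since $w(0)$ is Lipschitz, this gives the bound $Cr+CKr^2$.

When $Kr^2\le1$, both $r$ and $Kr^2$ are at most $(\sqrt Kr)^\alpha$. When $Kr^2>1$, we simply use $0\le w\le C$. Altogether $H\le\theta_\alpha H+CK^{\alpha/2}$, so $H\le CK^{\alpha/2}$. With $\gamma=\alpha\min(1,m-1)$, we obtain
$$|a(s,x)-a(s,y)|\le C\big(\sqrt K|x-y|\big)^\gamma,\qquad s\le t.\tag{8}$$

*Step 2: the gradient bound.* Fix $x_0$ and $s\le t$, and put $a_0(\cdot)=a(\cdot,x_0)$. Then
$$u_t-a_0\Delta u=\nabla\cdot\big((a-a_0)\nabla u\big)-\nabla\cdot(ub).$$
The left side is a time-changed heat operator. Its kernel from time $s-r$ to time $s$ is $G_\rho$, where $\rho=\int_{s-r}^sa_0\in[\sigma r,\Lambda r]$.

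Let $h=\epsilon/K$ with $0<\epsilon\le1$. Differentiate Duhamel's formula on $[(s-h)_+,s]$ at $x_0$. The initial term is at most $Ch^{-1/2}$: use $u\le C$ if $s\ge h$, and $|\nabla u_0|\le C$ otherwise. For the other terms use (8) together with
$$\int|D^2G_\rho(y)|\,|y|^\gamma\,dy=C\rho^{\gamma/2-1},\qquad \|\nabla G_\rho\|_1=C\rho^{-1/2}.$$
This gives
$$|\nabla u(s,x_0)|\le Ch^{-1/2}+CL\int_0^h\big(K^{\gamma/2}r^{\gamma/2-1}+r^{-1/2}\big)\,dr .$$
Taking the supremum yields $L\le C\sqrt{K/\epsilon}+C\epsilon^{\gamma/2}L$. Choose $\epsilon$ so that $C\epsilon^{\gamma/2}\le1/2$. ∎

Lemmas 3 and 4 give $L(t)^2\le C(L(t)+\int_0^tL^2)$, and hence $L(t)^2\le C+C\int_0^tL^2$. By Gronwall's lemma, every regular solution satisfies
$$w,\ |\nabla w|,\ |b|\le C_*,\qquad\text{with $C_*$ independent of $\eta$ and $\tau$.}\tag{9}$$

## 4. Proof of Theorem 1

### Step 1: existence for $\eta>0$

Fix $N$ larger than $C_*$ and than the initial suprema of the three quantities in (9). For continuous $w\ge0$ define
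$$\hat w(x)=\min\Big\{N,\ \inf_y\big(w(y)+N|x-y|\big)\Big\}.$$
This function is $N$-Lipschitz and satisfies $0\le\hat w\le w$. It equals $w$ if $w,|\nabla w|\le N$. Only points with $|y-x|\le1$ matter, so $w\mapsto\hat w$ preserves locally uniform convergence.

Let $\hat u=A^{-1}(\hat w)$, and let $\hat b$ be the pointwise projection of $b[\hat u]$ onto the closed ball of radius $N$. Put $g(r)=r^2A'(r)/A(r)$, with $g(0)=0$. We first solve
$$w_t=A'(\hat u)\Delta w-\hat b\cdot\nabla w+g(\hat u)w,\qquad w(0)=A(u_0).\tag{10}$$

Following Tonelli's method for ODEs, evaluate $\hat u$ and $\hat b$ at the delayed time $(t-h)_+$. Then (L) solves the problem successively on $[0,h]$, $[0,2h]$, and so on. The solution $w^h$ is nonnegative, as one sees by testing with its negative part.

The coefficients are bounded and the leading one is Lipschitz in $x$, uniformly in $h$. So $(w^h)$ is bounded in every $W^{2,1}_q$. Along a sequence $h\to0$ it converges weakly in these spaces and locally uniformly on $\overline Q$. The coefficients then converge pointwise and boundedly, so the limit $w\in\mathcal W$ solves (10).

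Put $u=A^{-1}(w)$. Let $\tau>0$ be the first time at which $\|w\|_\infty$, $\|\nabla w\|_\infty$ or $\|b[u]\|_\infty$ reaches $N$, with $\tau=T$ if there is no such time. On $[0,\tau]$ the truncations are inactive, so $w$ solves (4).

This solution is regular on $[0,\tau]$. Indeed, suppose $D^jw\in\mathcal W$ for $j\le n$. Then the spatial derivatives of $w,u,a,b$ of order at most $n+1$ are bounded, using (2) for $b$. Those of $w$ of order at most $n+2$ lie in every $L^q$. By Leibniz's rule, (D) applies to the equation for $D^nw$, and gives $D^{n+1}w\in\mathcal W$.

Hence (9) holds on $[0,\tau]$. Since $C_*<N$, we conclude that $\tau=T$.

### Step 2: the limit $\eta\to0$

By (9), the coefficients $a=\sigma+m(u+\eta)^{m-1}$ have a common Hölder modulus in $x$. So (L) bounds $w$ in every $W^{2,1}_q$, uniformly in $\eta$. Pass to the limit exactly as for $h\to0$. We obtain a solution $w\in\mathcal W$ of (4) with $A=A_0$.

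Then $u=A_0^{-1}(w)$ solves (1) and has bounded gradient. It satisfies $0\le u\le2k$, and $\int u(t)=M$ by (5). Also $u_t=w_t/a\in L^q(Q)$ for all $q$.

### Step 3: higher derivatives

Let $\Psi$ be $A_0$ or $A_0^{-1}$. On bounded intervals $|\Psi'|\le C$ and $|\Psi''(r)|\le C/r$. If $m\ge3/2$, then also $|\Psi''(r)|\le Cr^{-1/2}$ and $|\Psi'''(r)|\le Cr^{-3/2}$. For bounded $f\ge0$, put $\Gamma_f=|\nabla f|/\sqrt f$. The chain rule, applied to $\Psi(f+\epsilon)$ with $\epsilon\to0$, gives
$$|D^2\Psi(f)|\le C\big(|D^2f|+\Gamma_f^2\big),$$
and, for $m\ge3/2$,
$$|D^3\Psi(f)|\le C\big(|D^3f|+\Gamma_f|D^2f|+\Gamma_f^3\big).\tag{11}$$
By (3), $\Gamma_w\in L^{2q}(Q)$ for all $q$. The first inequality therefore gives $u\in\mathcal W$.

Now let $m\ge3/2$. By (3) and (11), $w(0)\in W^{3,q}$ for all $q$. We have $|\nabla a|\le C\Gamma_w$, and $\nabla b$ is bounded by (2). Hence $\nabla(au^2-b\cdot\nabla w)\in L^q(Q)$ for all $q$. So (D) gives $D^3w\in L^q(Q)$, and then (11) gives $D^3u\in L^q(Q)$.

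### Step 4: uniqueness

Suppose $e\in L^\infty(0,T;L^1\cap L^\infty)$ satisfies $e_t=\nabla\cdot J$ and $e(0)=0$, with $J\in L^2(Q)$. Taking Fourier transforms shows that $b[e](t)=-\mathbb P\int_0^tJ$, where $\mathbb P$ is the orthogonal projection of $L^2$ onto gradients. Thus $b[e](t)\in L^2$, also when $d=2$, and
$$\frac12\frac d{dt}\|b[e]\|_2^2=-\int J\cdot b[e].\tag{12}$$

For the difference $e=u-\tilde u$ of two solutions in the stated class,
$$J=\nabla\big(A_0(u)-A_0(\tilde u)\big)-e\,b[u]-\tilde u\,b[e].$$
Since $\nabla\cdot b[e]=-e$ and $A_0'\ge\sigma$,
$$\frac12\frac d{dt}\|b[e]\|_2^2\le-\sigma\|e\|_2^2+C\|e\|_2\|b[e]\|_2+C\|b[e]\|_2^2\le C\|b[e]\|_2^2 .$$
Hence $b[e]=0$, and so $e=0$. This proves Theorem 1. ∎

## 5. Complements

### 5.1 The threshold $3/2$ is sharp

**Proposition 5.** *Let $2-2/d<m<3/2$, and let $u_0=|x|^2$ near the origin. Then $u\notin W^{3,1}_q$ for large $q$.*

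*Proof.* Suppose $u\in W^{3,1}_q$, where $q>d+3$ and $1-(d+2)/q>2m-2$. The trace embedding $W^{3,1}_q\subset C([0,T];W^{3-3/q,q})$ shows that $D^2u$ is bounded. By (3) and (1), so is $u_t$.

Hence $u^\lambda(t,x)=\lambda^{-2}u(\lambda^2t,\lambda x)$ converges locally uniformly on $[0,\infty)\times\mathbb R^d$ along a sequence $\lambda\to0$. The limit $U$ satisfies $U(0,x)=|x|^2$. With $b^\lambda(t,x)=b(\lambda^2t,\lambda x)$, equation (1) becomes
$$\Delta(u^\lambda)^m=\lambda^{2-2m}\big[(\partial_t-\sigma\Delta)u^\lambda+\lambda\nabla\cdot(u^\lambda b^\lambda)\big].$$
Apply $\partial_1^3$. Since $\|\partial_1^3u^\lambda\|_q\le C\lambda^{1-(d+2)/q}$, the right side tends to zero in distributions. So $\partial_1^3\Delta U^m=0$ for $t>0$, and by continuity also at $t=0$. But $\Delta|x|^{2m}$ is a nonzero multiple of $|x|^{2m-2}$, and $0<2m-2<1$. This is a contradiction. ∎

### 5.2 Vanishing viscosity

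The next statement is [5, Theorem 3], extended to all subcritical $m$.

**Proposition 6.** *Let $m>2-2/d$. Let $u^\sigma$ solve (1) with data $u_0^\sigma$ that are bounded in $L^\infty$ and converge in $L^1$ to $u_0$ as $\sigma\to0$. Then a subsequence converges in $L^{2m}(Q)$ to a distributional solution $u$ of the equation with $\sigma=0$ and datum $u_0$. Moreover, $u\in L^\infty(0,T;L^1\cap L^\infty)$ and $u^m\in L^2(0,T;H^1)$.*

*Proof.* Here constants are independent of $\sigma\le1$. Lemma 2 bounds $u^\sigma(t)$ in $L^1\cap L^\infty$. Testing (1) with $(u^\sigma)^m$ then bounds $\nabla(u^\sigma)^m$ in $L^2(Q)$. Since $|r-s|^m\le|r^m-s^m|$ for $r,s\ge0$, the spatial mollification of $u^\sigma$ at scale $\delta$ is within $C\delta^{1/m}$ of $u^\sigma$ in $L^{2m}(Q)$.

For fixed $\delta$, these mollifications are equi-Lipschitz in $(t,x)$ by (1). By (5),
$$\int u^\sigma(t)(1-\chi_R)\le\int u_0^\sigma(1-\chi_R)+C/R,$$
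so the tails are uniformly small. Arzelà–Ascoli now gives a subsequence converging in $L^{2m}(Q)$, and by interpolation in $L^q(Q)$ for all $q$. Every term of the weak formulation passes to the limit, and the bounds are inherited. ∎

### 5.3 The nonlocal approximation

Let $V\ge0$ be an even mollifier in $C_c^\infty$ with nonnegative Fourier transform. Put $V_\varepsilon=\varepsilon^{-d}V(\cdot/\varepsilon)$ and $p(r)=\frac m{m-1}r^{m-1}$. Consider
$$v_t=\sigma\Delta v+\nabla\cdot\big(v\nabla p(V_\varepsilon*v)-v\,V_\kappa*b[v]\big),\qquad v(0)=u_0.\tag{13}$$

**Proposition 7.** *Let $s>d/2+1$ be an integer. Suppose that $m\ge2$ is an integer, or that $m>s+3$. Then (13) has a unique solution $v\in C([0,T];L^1\cap H^s)$. For small $\varepsilon,\kappa>0$,*
$$\sup_{t\le T}\|v-u\|_{H^s}\le C(\varepsilon+\kappa).$$

This is a version of [5, Theorem 2], with three differences.

- The Fourier condition on $V$ makes explicit a factorisation $V=W*W$ used in the proof there.
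- The pressure may be cut off at large values, as in [6], since $v$ stays bounded. It may not be flattened on $(0,\lambda)$, as $p_\lambda$ is in [5]. Otherwise, letting $\varepsilon,\kappa\to0$ would make $\int_0^ur(p-p_\lambda)'(r)\,dr$ harmonic in $x$, hence zero, although it equals $u^m$ where $u<\lambda$.
- For noninteger $m$, I assume $m>s+3$, whereas [5] states $m>d/2+3$. I make no claim about the remaining cases.

*Proof.* Extend $p'$ to a $C^{s+1}$ function on $\mathbb R$. The drift in (13), as a map from $L^1$ to $W^{s,\infty}$, is bounded and Lipschitz on bounded sets. Duhamel iteration gives a unique local solution, which also lies in $L^2_tH^{s+1}$. It is nonnegative and conserves mass. So the drift stays bounded in $W^{s,\infty}$, and the solution is global.

Since $A_0\in C^{s+3}$, the induction in Step 1 of Section 4 gives $D^jw\in\mathcal W$ for $j\le s+1$. Thus $u(t)$ is bounded in $H^{s+2}$ and $b[u(t)]$ in $W^{s+1,\infty}$. Put $e=v-u$ and $\mu=v\,p'(V_\varepsilon*v)\ge0$. Then
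$$e_t=\nabla\cdot(\sigma\nabla e+\mu\,V_\varepsilon*\nabla e+F),$$
where
$$F=\mu\,V_\varepsilon*\nabla u-up'(u)\nabla u-v\,V_\kappa*b[v]+u\,b[u].$$
Let $Y^2=\|e\|_{H^s}^2+\|b[e]\|_2^2$, so that $\|b[e]\|_{H^s}\le CY$. As long as $Y\le1$, the product and composition rules in $H^s$ give
$$\|\mu\|_{H^s}\le C,\qquad\|F\|_{H^s}\le C(Y+\varepsilon+\kappa).$$

For any vector field $f\in L^2$, symmetrisation gives
$$\int\mu f\cdot V_\varepsilon*f=\int\sqrt\mu f\cdot V_\varepsilon*(\sqrt\mu f)+\frac12\iint V_\varepsilon(x-y)\big(\sqrt{\mu(x)}-\sqrt{\mu(y)}\big)^2f(x)\cdot f(y).$$
The first term is nonnegative by the Fourier condition. The second is at least $-C\varepsilon\|f\|_2^2$, because the squared difference is at most $|\mu(x)-\mu(y)|\le C|x-y|$.

Take $f=\nabla D^\beta e$ with $|\beta|\le s$. The commutator bound $\|[D^\beta,\mu]h\|_2\le C\|\mu\|_{H^s}\|h\|_{H^{s-1}}$ yields
$$\frac12\frac d{dt}\|D^\beta e\|_2^2\le-(\sigma-C\varepsilon)\|f\|_2^2+C\|f\|_2(Y+\varepsilon+\kappa).$$
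Sum over $\beta$ and add (12). For small $\varepsilon$ we obtain $(Y^2)'\le C(Y+\varepsilon+\kappa)^2$ as long as $Y\le1$. Since $Y(0)=0$, Gronwall's lemma gives $Y\le C(\varepsilon+\kappa)$. For small $\varepsilon+\kappa$ this is less than $1$, so the bound holds on all of $[0,T]$. ∎
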